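\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\mub}{mub}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{frontmatter}
\title{A Short Construction of Two-Dimensional Noetherian Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Colbert's theorem that proper $K$-posets, of any cardinality and with any finite number of minimal nodes, are Noetherian spectra. The poset is first embedded in the spectrum of a finite union of planes glued along curves and points. The unwanted incidences are then removed by freely factoring every element that avoids the embedded primes. No transfinite recursion is needed.
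\end{abstract}
\begin{keyword}
Noetherian spectra
\end{keyword}
\end{frontmatter}

\section{Introduction}

Kaplansky asked for a description of the partially ordered sets (posets) that occur as spectra of Noetherian rings; the history of the problem is surveyed in \cite{WW}. A basic difficulty in dimension two is to control the primes lying below more than one maximal ideal. McAdam \cite{McAdam} and Heitmann \cite{Heitmann} showed that two height two primes of a Noetherian domain need not contain a common nonzero prime, and S. Wiegand \cite{Wiegand} determined the countable spectra of two-dimensional semi-local Noetherian domains. Colbert \cite{Colbert} then allowed several minimal primes and arbitrary cardinality. More recently, Li \cite{Li} has given direct constructions for posets of dimension at most one.

Colbert's result concerns \textit{proper $K$-posets}, which are defined in section \ref{gluing}. Roughly, these have dimension at most two, satisfy the evident finiteness conditions, and have as many nodes as possible between the ends of each chain of length two. They may have infinitely many maximal nodes of height one. Our purpose is to prove his theorem \cite[Theorem 1.1]{Colbert} by a simpler method.

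\begin{thm}\label{MT}
If $U$ is a proper $K$-poset, then there is a commutative Noetherian ring whose spectrum is order-isomorphic to $U$.
\end{thm}

The only proof of the full statement known to us is the original one. It reduces to finitely many maximal nodes, and then by repeated splitting to posets built from ``tents'' and ``fans''. It next embeds these in spectra and removes the excess primes by a transfinite selection of elements. The final ring is an intersection of localized polynomial rings, and much of the work lies in showing that the selected primes stay prime in it.

Our proof has three steps. In section \ref{gluing}, one gluing of maximal ideals reduces the problem to posets in which no node of height two covers a minimal node. In section \ref{embedding}, we embed the whole poset in the spectrum of an explicit finite $k[x,y]$-algebra. In section \ref{main}, we remove all unwanted incidences together. If there are $n$ nodes of height two, we adjoin a factorization $s=z_0z_1\cdots z_n$ of every element $s$ outside the embedded primes of height at most one, and we repeat this countably many times. The factor $z_j$ is made a unit at the $i$th height two prime whenever $j\ne i$, so no prime containing $s$ lies below two of them. Since the new ring is given by generators and relations, it is easy to see that the embedded primes stay prime. One extra indeterminate at each stage supplies the infinite prime avoidance we need, and also takes care of the maximal nodes of height one.

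\section{Acknowledgements}

Several ideas below come from earlier work. Separating maximal ideals by writing $s=z\cdot(s/z)$, with $z$ an indeterminate, is the device of the last section of \cite{Colbert}, which follows \cite{Wiegand} and, through it, \cite{Heitmann}. The gluing of maximal ideals is that of Doering and Lequain \cite{DL}, and the plan of splitting a node and gluing it back is Colbert's. Graphs of polynomials are used to prescribe incidences in dimension one in \cite{Li}. Lemma \ref{generic} is Kronecker's classical use of an indeterminate. Our contribution is the model in Theorem \ref{embed} and the form of the construction in Theorem \ref{separate}. No result of \cite{Colbert} is used.

\section{Basic Definitions and Notation}

Rings are commutative and have an identity. Extension and contraction of ideals along a map $A\to B$ are written $IB$ and $J\cap A$, and $\kappa(P)$ is the residue field at a prime $P$.

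The height $\height u$ of a node $u$ of a poset $U$ is the supremum of the lengths of the chains with top $u$, and $\dim U$ is the supremum of the heights. We write $H_i$ for the set of nodes of height $i$, and $\mub\{w,w'\}$ for the set of minimal common upper bounds of $w$ and $w'$. The \textit{class} $[m/w]$ consists of the nodes $v$ such that $m$ is the only node strictly above $v$ and $w$ is the only node strictly below $v$.

For a set $X$ of indeterminates, $A(X)$ is the localization of $A[X]$ at the polynomials whose coefficients generate the unit ideal. Besides the basic properties of localization, flatness and integral extensions, we use two standard facts.

\begin{enumerate}
\item[(F1)] If $A$ is Noetherian, then so is $A(X)$ \cite{GH}. For $P\in\Spec A$, the local ring $A_P(X)=A[X]_{P[X]}$ is flat over $A_P$, its maximal ideal is generated by $P$, and its residue field is $\kappa(P)(X)$. Its dimension is therefore $\height P$ \cite[Theorem 15.1]{Matsumura}.
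\item[(F2)] (Eakin--Nagata) If a Noetherian ring is a finite module over a subring, then the subring is Noetherian \cite[Theorem 3.7]{Matsumura}.
\end{enumerate}

\section{$K$-posets and Gluing}\label{gluing}

\begin{defn}[\cite{Colbert}]
A \textit{$K$-poset} is a poset $U$ of dimension at most two such that:
\begin{enumerate}
\item[1] $H_0$ and $H_2$ are finite;
\item[2] $\mub\{w,w'\}$ is finite for all distinct $w,w'\in H_0$; and
\item[3] $[m/w]$ is infinite for every chain $w<v<m$.
\end{enumerate}
It is \textit{proper} if every nonempty class $[m/w]$, with $m$ maximal and $w$ minimal, has cardinality $|U|$.
\end{defn}

Let $F$ be the set of nodes lying above at least two minimal nodes. Each of them belongs to $H_2$ or to some $\mub\{w,w'\}$, so $F$ is finite.

\begin{defn}
A pair $w<m$ with $w\in H_0$ and $m\in H_2$ is \textit{short} if no node lies strictly between $w$ and $m$. A $K$-poset is \textit{graded} if it has no short pairs.
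\end{defn}

\begin{thm}\label{reduce}
Suppose that every graded proper $K$-poset is the spectrum of a Noetherian ring whose residue fields at maximal ideals are all isomorphic. Then Theorem \ref{MT} holds.
\end{thm}

\begin{proof}
Let $U$ be a proper $K$-poset. We may assume that it has a short pair, and in particular that it is infinite. For each of the finitely many short pairs $w<m$, delete the relation $w<m$ and add a new maximal node $m_w$ lying above $w$ only. Only covering relations were deleted, so the result $V$ is a poset. It has the same cardinality, minimal nodes, chains of length two and nonempty classes as $U$, and two distinct minimal nodes acquire no new common upper bound. Thus $V$ is a graded proper $K$-poset. Let $\rho:V\to U$ send each $m_w$ to $m$ and fix the other nodes. The order relation of $U$ is exactly the image under $\rho$ of that of $V$.

Identify $V$ with $\Spec R$ for a ring $R$ as in the hypothesis, with common residue field $L$. Let $E=\rho^{-1}(H_2)$, a finite set of maximal ideals, and let $I$ be their intersection. By the Chinese remainder theorem, we may identify $R/I$ with the ring $L^E$ of functions from $E$ to $L$. Let $R_0\subseteq R$ be the preimage of the subring of functions that are constant on the fibers of $\rho$. Then $I\subseteq R_0$ and $R/I$ is finite over $R_0/I\cong L^{H_2}$. Hence $R$ is finite over $R_0$, and $R_0$ is Noetherian by (F2).

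On the primes containing $I$, contraction to $R_0$ is the map $\rho:E\to H_2$. It is a bijection between the primes not containing $I$, because $R_0[1/f]=R[1/f]$ for all $f\in I$. So $\Spec R_0$ is identified with the set $U$, and contraction with $\rho$. By lying over and going up, the inclusions in $\Spec R_0$ are exactly the contractions of inclusions in $\Spec R$. Therefore $\Spec R_0\cong U$.
\end{proof}

\section{Embedding $K$-posets into Noetherian Spectra}\label{embedding}

We take one copy of the plane for each minimal node. Each remaining node $u$ is drawn as a curve or a point, along which we glue the planes belonging to the minimal nodes below $u$.

\begin{thm}\label{embed}
Let $U$ be a nonempty $K$-poset and let $k$ be an infinite field with $|k|\ge|U|$. There are a finite $k[x,y]$-algebra $A$ and primes $P_u$ of $A$, for $u\in U$, with the following properties:
\begin{enumerate}
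\item[1] $A/P_u$ is a polynomial ring over $k$ in $2-\height u$ variables, and $\bigcap_{w\in H_0}P_w=0$;
\item[2] if $w,w'\in H_0$ are distinct, then every prime containing $P_w+P_{w'}$ contains $P_u$ for some $u>w$; and
\item[3] $P_u\subseteq P_{u'}$ iff $u\le u'$, and $\height P_u=\height u$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose distinct $a_m\in k$ for $m\in H_2$, and distinct nonzero $c_v\in k$ for $v\in H_1$. For $w\in H_0$, $v\in H_1$ and $m\in H_2$, define primes of $D=k[x,y]$ by
$$\p_w=0,\qquad \p_v=\Big(x-c_v\prod_{m'>v}(y-a_{m'})\Big),\qquad \p_m=(x,\,y-a_m).$$
Then $\height\p_u=\height u$ for all $u$. If $u$ is not minimal, then $\p_u\subseteq\p_{u'}$ iff $u\le u'$. Set
$$A=\big\{(f_w)\in D^{H_0}:\ f_w-f_{w'}\in\p_u\text{ whenever }w\le u\text{ and }w'\le u\big\}.$$
This is a subring of $D^{H_0}$ containing the diagonal copy of $D$, so it is a finite $D$-algebra and each projection $\pi_w:A\to D$ is onto. Put $P_u=\pi_w^{-1}(\p_u)$, where $w$ is any minimal node with $w\le u$. By the definition of $A$, the choice of $w$ does not matter. Note that $P_u\cap D=\p_u$.

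\textbf{Item 1:} We have $A/P_u\cong D/\p_u$, and $P_w=\ker\pi_w$ for $w\in H_0$.

\textbf{Item 2:} Such a prime has the form $\pi_w^{-1}(\q)$ with $\q\in\Spec D$. Let $f$ lie in $\p_u$ for each of the finitely many $u\in F$ above $w$. The tuple with $f$ in position $w$ and zero elsewhere lies in $A$, and then in $P_{w'}$, so $f\in\q$. Thus $\q$ contains the intersection of these $\p_u$, and hence contains one of them. For that $u$ we have $P_u\subseteq\pi_w^{-1}(\q)$.

\textbf{Item 3:} If $u\le u'$, compute both primes with the same $w\le u$ to get $P_u\subseteq P_{u'}$. Conversely, let $P_u\subseteq P_{u'}$. If $u$ is not minimal, contracting to $D$ gives $u\le u'$. If $u$ is minimal, choose a minimal $w'\le u'$. Either $w'=u$, or item 2 gives $u''>u$ with $P_{u''}\subseteq P_{u'}$, and then $u<u''\le u'$ by the previous case. It follows that $\height P_u\ge\height u$. Since $A$ is integral over $D$, we also have $\height P_u\le\height\p_u=\height u$.
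\end{proof}

\section{Proof of Main Result}\label{main}

The ring $A$ has many primes besides the $P_u$. The next theorem, which holds in any dimension, ensures that the extra primes can be confined to classes where they do no harm.

\begin{thm}\label{separate}
Let $M_1,\dots,M_n$ $(n\ge0)$ be distinct maximal ideals of a Noetherian ring $A$, let $\mathcal P$ be any set of other primes of $A$, and put $\mathcal Q=\mathcal P\cup\{M_1,\dots,M_n\}$. There are a Noetherian $A$-algebra $R$ with $|R|\le|A|+\aleph_0$ and an infinite set $X$ such that:
\begin{enumerate}
\item[1] for each $P\in\mathcal Q$, the ideal $PR$ is prime and $R_{PR}\cong A_P(X)$ as $A$-algebras;
\item[2] every prime of $R$ lies in $PR$ for some $P\in\mathcal Q$; and
\item[3] every prime of $R$ contained in $M_iR\cap M_jR$, with $i\ne j$, lies in $PR$ for some $P\in\mathcal P$.
\end{enumerate}
\end{thm}

We first deduce the main theorem.

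\begin{proof}[Proof of Theorem \ref{MT}]
Let $U$ be a graded proper $K$-poset. We verify the hypothesis of Theorem \ref{reduce} for $U$. The zero ring serves if $U$ is empty. Otherwise, take a field $k$ of cardinality $\beta=|U|+\aleph_0$, and let $A$ and the $P_u$ be given by Theorem \ref{embed}. Apply Theorem \ref{separate}, with the $P_m$ for $m\in H_2$ as the $M_i$ and with the remaining $P_u$ as $\mathcal P$. The resulting ring $R$ is Noetherian and $|R|\le\beta$, so $|\Spec R|\le\beta$.

Call the primes $Q_u=P_uR$ \textit{marked}. By Theorem \ref{separate}(1) and (F1), we have $Q_u\cap A=P_u$ and $\height Q_u=\height u$. In particular, $u\mapsto Q_u$ is an order embedding. By Theorem \ref{separate}(2), every maximal ideal of $R$ is marked. The residue fields $\kappa(Q_u)=\kappa(P_u)(X)$ are rational function fields over $k$ in $|X|$ variables, since $X$ is infinite, so they are all isomorphic.

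Let $Q$ be an unmarked prime. It lies strictly below some $Q_u$. Since $\prod_{w\in H_0}P_w=0$, it also lies strictly above some $Q_w$. Hence $\height Q=1$, and all primes of height other than one are marked. If $Q$ were below two primes of height two, Theorem \ref{separate}(3) would give $Q\subseteq Q_u$ with $\height u\le1$. If $Q$ were above two minimal primes, Theorem \ref{embed}(2) applied to $Q\cap A$ would give $Q\supseteq Q_u$ with $\height u\ge1$. In either case $Q=Q_u$, which is false. Therefore $Q\in[Q_m/Q_w]$ for a unique pair $w<m$ with $w\in H_0$ and $m\in H_2$.

For any such pair, the marked primes in $[Q_m/Q_w]$ are exactly the $Q_v$ with $v\in[m/w]$, because an unmarked prime is comparable with no other prime of height one. As $U$ is graded and proper, $|[m/w]|=\beta$. Thus $[Q_m/Q_w]$ also has cardinality $\beta$. Choose a bijection $[m/w]\to[Q_m/Q_w]$ for each pair, and send every other node $u$ to $Q_u$. The strict order relations of a member of a class depend only on the class, so this is an isomorphism from $U$ onto $\Spec R$.
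\end{proof}

It remains to prove Theorem \ref{separate}. For a ring $\Lambda$ and a subset $\Sigma\subseteq\Lambda$, define
$$\Lambda\langle\Sigma\rangle=\Lambda[\,t,\ z_{s,0},\dots,z_{s,n}: s\in\Sigma\,]\big/(z_{s,0}z_{s,1}\cdots z_{s,n}-s: s\in\Sigma).$$
We call $z_{s,j}$ a \textit{factor of type $j$}.

\begin{lem}\label{step}
The ring $\Lambda\langle\Sigma\rangle$ has the following properties:
\begin{enumerate}
\item[1] it is a free $\Lambda$-module with a basis containing $1$;
\item[2] for $0\le i\le n$, inverting the factors of type other than $i$ gives the Laurent polynomial ring $\Lambda[\,t,\ z_{s,j}^{\pm1}:s\in\Sigma,\ j\ne i\,]$; and
\item[3] if $P\in\Spec\Lambda$ is disjoint from $\Sigma$, then $P\Lambda\langle\Sigma\rangle$ is prime and contracts to $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Each monomial is uniquely a monomial in the products $z_{s,0}\cdots z_{s,n}$ times a monomial divisible by none of these products. The monomials of the second kind therefore form a basis of $\Lambda\langle\Sigma\rangle$, which proves item 1. For item 2, solve each relation for $z_{s,i}$. For item 3, the ring $\Lambda\langle\Sigma\rangle/P\Lambda\langle\Sigma\rangle$ is free over $\Lambda/P$ by item 1, so it contains $\Lambda/P$ and embeds in $\Lambda\langle\Sigma\rangle\otimes_\Lambda\kappa(P)$. In the latter ring every $s\in\Sigma$, and hence every factor, is a unit. By item 2 it is a Laurent polynomial ring over $\kappa(P)[t]$, and so a domain.
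\end{proof}

Starting from $B_0=A$, set
$$S_r=B_r\setminus\bigcup_{P\in\mathcal P}PB_r,\qquad B_{r+1}=B_r\langle S_r\rangle,\qquad B=\bigcup_{r\ge0}B_r.$$
New generators are used at each stage, and $t_r$ denotes the variable $t$ adjoined to $B_r$. Clearly $|B|\le|A|+\aleph_0$. By Lemma \ref{step}(3) and induction, $PB$ is prime and $PB\cap B_r=PB_r$ for every $P\in\mathcal P$. Hence the multiplicative set $S=B\setminus\bigcup_{P\in\mathcal P}PB$ is the union of the $S_r$. It follows that \textit{every element of $S$ is a product of factors, and every factor lies in $S$}.

For $0\le i\le n$, let $C_i$ be obtained from $B$ by inverting all factors of type other than $i$. Let $X_i$ consist of these factors and all the $t_r$. By Lemma \ref{step}(2) and induction, $X_i$ is a set of indeterminates over $A$, and $C_i$ is $A[X_i]$ with those factors inverted. Moreover, the image of $B_r$ in $C_i$ does not involve $t_r$. The sets $X_i$ all have the same infinite cardinality, and we take $X=X_0$. Define primes of $B$ by
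$$M_i^*=M_iC_i\cap B\quad(1\le i\le n),\qquad P^*=PC_0\cap B\quad(P\in\mathcal P).$$
For $P\in\mathcal P$ we have $P^*=PB$, since $PB$ is a prime containing no factor. For every $P\in\mathcal Q$, the description of the $C_i$ gives
\begin{equation}\label{local}
P^*\cap A=P\qquad\text{and}\qquad B_{P^*}\cong A_P(X)\text{ as $A$-algebras}.
\end{equation}

\begin{lem}\label{generic}
Given $b_0,\dots,b_d\in B$, there is $b\in(b_0,\dots,b_d)$ such that any $P^*$ $(P\in\mathcal Q)$ containing $b$ contains all of $b_0,\dots,b_d$.
\end{lem}

\begin{proof}
Choose $r$ with $b_0,\dots,b_d\in B_r$, and put $b=b_0+b_1t_r+\dots+b_dt_r^d$. Each $P^*$ is the kernel of one of the maps $B\to C_i/PC_i$. In the target, $t_r$ is an indeterminate that does not occur in the images of $b_0,\dots,b_d$. So $b$ maps to zero only if they all do.
\end{proof}

\begin{lem}\label{missS}
The ring $S^{-1}B$ is Noetherian, and every prime of $B$ disjoint from $S$ lies in $P^*$ for some $P\in\mathcal P$.
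\end{lem}

\begin{proof}
Since $S$ contains all factors, $S^{-1}B$ is a localization of $C_0$, and hence of $A[X_0]$. A polynomial in $A[X_0]$ whose coefficients generate the unit ideal lies in no $PC_0$, so it belongs to $S$. Thus $S^{-1}B$ is a localization of $A(X_0)$, which is Noetherian by (F1).

If $Q$ is a prime disjoint from $S$, choose $b_0,\dots,b_d\in Q$ generating $QS^{-1}B$, and take $b$ as in Lemma \ref{generic}. Then $b\in Q$, so $b\notin S$, so $b\in P^*$ for some $P\in\mathcal P$. Hence $b_0,\dots,b_d\in P^*$. As $P^*$ is a prime disjoint from $S$, this gives $Q\subseteq P^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separate}]
Let $T=B\setminus\bigcup_{P\in\mathcal Q}P^*$ and $R=T^{-1}B$, so that $|R|\le|A|+\aleph_0$. We claim that a prime $Q$ of $B$ disjoint from $T$ lies in some $P^*$ with $P\in\mathcal Q$. If not, there is $s\in Q\cap S$ by Lemma \ref{missS}, and there are $q_i\in Q\setminus M_i^*$ for $1\le i\le n$. No $P^*$ contains all of $s,q_1,\dots,q_n$, so Lemma \ref{generic} produces an element of $Q\cap T$. This contradiction proves the claim.

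Every maximal ideal of $R$ therefore has the form $P^*R$, and survives in one of the localizations $S^{-1}B,\ B_{M_1^*},\dots,B_{M_n^*}$ of $R$. These are Noetherian by Lemma \ref{missS}, (\ref{local}) and (F1). Their product is a faithfully flat Noetherian $R$-algebra, so $R$ is Noetherian.

\textbf{Items 1 and 2:} By (\ref{local}) and the claim, it is enough to show that $P^*R=PR$ for all $P\in\mathcal Q$. We know this for $P\in\mathcal P$. To compare $M_i^*R$ with $M_iR$, localize at a maximal ideal $N^*R$, where $N\in\mathcal Q$. If $N=M_i$, both become the maximal ideal of $A_{M_i}(X)$. Otherwise $M_i\not\subseteq N=N^*\cap A$, and both become the unit ideal.

\textbf{Item 3:} Every factor in $M_i^*$ has type $i$, since the others are units in $C_i$. For $i\ne j$, a prime of $B$ contained in $M_i^*\cap M_j^*$ thus contains no factor, and so no element of $S$. By Lemma \ref{missS}, it lies in $P^*$ for some $P\in\mathcal P$.
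\end{proof}

\end{document}
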